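\documentclass[onecolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\prlsection}[1]{{\em {#1}:--~}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title{Large deviations and fluctuations of the coherence generating power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence generating power (CGP) of a Haar random unitary in dimension $d$ is known to be close to its maximum with high probability. We determine how rare the exceptions are. For every $0<x<1$, the CGP falls short of its maximum by a fraction $x$ or more with probability $\exp[-d^2I(x)+o(d^2)]$, where $I(x)$ is the minimum of an elementary function along a curve. For $x\ge0.41$ one has $I(x)=\frac14-\frac12\log(2-2x^{1/4})$, whereas $I(x)/x\to2.455\ldots$ as $x\to0$, and a phase transition separates the two regimes. We also compute the variance of the CGP in every dimension, prove a central limit theorem with error $O(1/d)$ in total variation, and give a tail bound valid at finite $d$.
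\end{abstract}

\maketitle

\prlsection{Introduction} Superposition in a distinguished basis is a resource for quantum information processing \cite{review}, and it is natural to ask how much of it a given evolution produces. Zanardi, Styliaris and Campos Venuti \cite{ZSC} answered with the {\em coherence generating power} (CGP), the mean coherence of the output when the input is a random incoherent state. The CGP has since been identified with a distance between maximal abelian algebras \cite{ZC}, and used to detect localization and chaos \cite{chaos}. In such applications Haar random unitaries serve as the reference.

For a Haar random unitary, Ref.~\cite{ZSC} computed the mean of the CGP. It also proved that the normalized CGP is below $1-2d^{-1/3}$ with probability at most $\exp(-d^{1/3}/256)$. A Gaussian limit and a variance of order $d^{-3}$ were suggested there on numerical grounds. The later extension to general algebras \cite{Z22} bounds the probability of a deviation $x$ by $\exp(-\mathrm{const}\cdot dx^2)$. Typicality has also been studied for a skew-information version of the CGP and for imaginarity \cite{variants}. Exact large deviation rates are known for the coherence of one random state \cite{Wakakuwa}, for spectra of truncated Haar unitaries \cite{PR}, and for blocks containing a vanishing fraction of the entries of a Haar orthogonal matrix \cite{blocks}. The CGP involves all $d^2$ entries, and to our knowledge its rate has not been determined.

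In this paper we find that rate for every deficit $0<x<1$. The probability decays exponentially in $d^2$, and we obtain the exact coefficient. We also settle the two numerical observations of Ref.~\cite{ZSC}: the Gaussian limit holds, and the variance is of order $d^{-4}$. The proofs of the Propositions are in the appendices.

\prlsection{Preliminaries} Fix an orthonormal basis $B=\{|i\rangle\}_{i=1}^d$, $d\ge2$, and write $U_{ik}=\langle i|U|k\rangle$. Probabilities and averages $\langle\cdot\rangle$ refer to the Haar measure on $U(d)$. The Hilbert-Schmidt and operator norms are $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

\textbf{Definition 1.--} \cite{ZSC} The CGP $C_B(U)$ is the mean squared Hilbert-Schmidt norm of the off-diagonal part of $U\rho U^\dagger$, where $\rho$ is uniformly distributed over the simplex of $B$-diagonal states. The normalized CGP is $\tilde C_B:=C_B/\max C_B$.

By Props.~3 and 4 of Ref.~\cite{ZSC},
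\begin{equation}
\tilde C_B(U)=\frac{d-S(U)}{d-1},\qquad S(U):=\sum_{i,k=1}^d|U_{ik}|^4, \label{CS}
\end{equation}
the law of $\tilde C_B$ does not depend on $B$, and $\langle\tilde C_B\rangle=d/(d+1)$.

\prlsection{Large deviations of the CGP} A unitary loses CGP if, for instance, a fraction $\alpha$ of the basis states return to themselves with amplitude $a$. This contributes $\alpha a^4$ to $S/d$. The following definition parametrizes such events and their cost.

\textbf{Definition 2.--} For $0<p<1$ and $0\le q<1$ set
\begin{gather}
s=p+q-pq,\qquad \alpha=\frac ps,\qquad a=\sqrt{\frac{1-q}{1+q}}\Big(1-\frac{p(1-q)}2\Big),\qquad Y(p,q)=\alpha a^4,\label{Y}\\
K(p,q)=\frac14-\frac{q^2}{4s^2}-\frac12\log s+\alpha(1-\alpha)\log\frac{1+q}2+\frac{(1-\alpha)^2}2\log q, \label{Kpq}
\end{gather}
where the last term is zero for $q=0$. For $0<x<1$ the {\em rate function} is
\begin{equation}
I(x):=\min\{K(p,q):\ Y(p,q)=x\}. \label{I}
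\end{equation}

The minimum exists by Prop.~3 below. Our main result is that these events give the exact exponential rate.

\textbf{Proposition 1.--} \textbf{a)} For every $0<x<1$,
\begin{equation}
\lim_{d\to\infty}\frac1{d^2}\log\Prob\big(\tilde C_B(U)\le1-x\big)=-I(x). \label{LDP}
\end{equation}
\textbf{b)} For $x\ge0.41$ the minimum in Eq.~(\ref{I}) is attained at $q=0$, and
\begin{equation}
I(x)=\frac14-\frac12\log\big(2-2x^{1/4}\big). \label{closed}
\end{equation}
\textbf{c)} As $x\to0$,
\[
I(x)/x\to\gamma:=\min_{0<t<1}\frac{-\log(1-t)}{t^2}\approx2.455 .
\]
In particular $I$ is not real analytic on $(0,1)$.

Parts b) and c) describe two different mechanisms. For a large deficit $\alpha=1$, so every basis state keeps the amplitude $x^{1/4}$. Eq.~(\ref{closed}) is then the Legendre transform of the Gross-Witten-Wadia free energy \cite{GWW}. For a small deficit $\alpha\to0$, while $a^2$ tends to the minimizer $t\approx0.715$ in c). The loss is then carried by a few strongly localized states.

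Eq.~(\ref{LDP}) and a union bound also give typicality in many bases at once. Fix any family of at most $e^{\eta d^2}$ bases, with $\eta<I(x)$. With probability tending to one, $\tilde C_B(U)>1-x$ for every $B$ in the family.

\prlsection{The CGP and the external field problem} We prove Prop.~1 by replacing the quartic function $S$ with a small family of linear ones. This strategy comes from the theory of nonlinear large deviations \cite{nonlinear}. Tilting by unitary integrals was used for other matrix deviations in Ref.~\cite{BGH}. The integral needed here is
\[
F_d(J):=\frac1{d^2}\log\big\langle\exp(2d\,\Re\,\tr J^\dagger U)\big\rangle ,
\]
which depends only on the singular values of $J$.

\textbf{Definition 3.--} Let $\mathcal P$ be the set of probability measures $\mu$ on $[0,\infty)$ with $N(\mu):=(\int j^{4/3}d\mu(j))^{3/4}<\infty$. Let $\mu^\theta$ be the image of $\mu$ under $j\mapsto\theta j$. Let $c=c(\mu)$ be the least $c\ge0$ with $\int(j^2+c)^{-1/2}d\mu\le2$, and write $r=\sqrt{j^2+c}$. We set
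\begin{equation}
F(\mu):=2\int r\,d\mu-\frac12\iint\log(r+r')\,d\mu\,d\mu'-c-\frac34, \label{F}
\end{equation}
where primes refer to a second integration variable.

\textbf{Proposition 2.--} Let $J_d$ be $d\times d$ matrices with $\sup_d\|J_d\|_\infty<\infty$, whose empirical singular value distributions converge weakly to $\mu$. Then $F_d(J_d)\to F(\mu)$.

Formula (\ref{F}) is due to Br\'ezin and Gross, and for $c=0$ also to Brower and Nauenberg \cite{BG}, who obtained it by formal large-$d$ arguments. Rigorous results cover scalar $J$ \cite{Johansson} and small $J$ \cite{Novak}, and give a variational expression for general $J$ \cite{GH}. We need the explicit formula for all $\mu$, so we prove it, starting from an identity of Fyodorov and Khoruzhenko \cite{FK}.

Fix $x\in(0,1)$ and put $u=x^{1/4}$. Prop.~2 will reduce Eq.~(\ref{LDP}) to the minimization of
\begin{equation}
\Psi(\mu):=\sup_{\theta\ge0}\big[2u\theta N(\mu)-F(\mu^\theta)\big],\qquad \mu\in\mathcal P\setminus\{\delta_0\}. \label{Psi}
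\end{equation}
This infinite-dimensional problem can be solved.

\textbf{Proposition 3.--} \textbf{a)} The minima of $\Psi$ and of Eq.~(\ref{I}) exist and are equal. If $(p,q)$ minimizes Eq.~(\ref{I}), then
\[
\mu_{p,q}:=(1-\alpha)\delta_0+\alpha\delta_j,\qquad j=\frac{\sqrt{1-q^2}}{2s},
\]
minimizes $\Psi$, and its supremum in Eq.~(\ref{Psi}) is attained at $\theta=1$.
\textbf{b)} A minimizing pair has either $q=0$ or $(1-p)g_0(q)=p\,g_1(q)$, where
\[
g_0(q)=\frac{1-q}4-q\log\frac{1+q}{2q},\qquad g_1(q)=\log\frac2{1+q}-\frac{(1-q)(5-3q)}8 .
\]

Part a) says that an optimal field takes a single nonzero value. By b), the graph of $I$ is the lower envelope of two explicitly parametrized curves.

\prlsection{Fluctuations and finite dimensions} We now turn to the bulk of the distribution, and to estimates that hold for each $d$.

\textbf{Proposition 4.--} For every $d\ge2$: \textbf{a)}
\begin{equation}
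\Var\,\tilde C_B=\frac4{(d-1)(d+1)^2(d+3)}. \label{var}
\end{equation}
\textbf{b)} The total variation distance between $(\tilde C_B-\langle\tilde C_B\rangle)/(\Var\,\tilde C_B)^{1/2}$ and a standard Gaussian is at most $C/d$, with $C$ an absolute constant.
\textbf{c)} For $x\ge1/(d-1)$,
\begin{equation}
\Prob(\tilde C_B\le1-x)\le\exp\Big[-\frac d{16}\big(\sqrt{1+(d-1)x}-\sqrt2\big)^2\Big]. \label{tail}
\end{equation}

For $d=2$, Eq.~(\ref{var}) gives $4/45$, which agrees with the qubit density found in Ref.~\cite{ZSC}. For large $d$ it decays faster than the $d^{-3}$ fitted there. Part b) rests on a theorem of Meckes \cite{Meckes} on Laplace eigenfunctions. At $x=2d^{-1/3}$, Eq.~(\ref{tail}) replaces the exponent $d^{1/3}/256$ by $(1+o(1))\,d^{5/3}/8$. By Prop.~1c), its order $d^2x$ cannot be improved for fixed small $x$.

\prlsection{Conclusions} We have found the exact exponential rate at which a random unitary fails to have nearly maximal CGP, together with the exact variance and a quantitative Gaussian limit. The rate function has a localized branch at small deficit and a uniform branch at large deficit. We have not determined the position or the order of the transition between them. The opposite tail, in which the CGP is unusually close to its maximum, concerns approximate complex Hadamard matrices and is not covered by our method.

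\appendix

\section{Lemma}

Given $\mu\in\mathcal P$, put $r_0=\sqrt c$. Define a probability measure $\nu$ in the variable $r\in[r_0,\infty)$ by $d\nu=d\mu/(2r)$ on $r>0$, placing any missing mass at $r=0$. Mass can be missing only if $c=0$. The mean of $\nu$ is $1/2$. Conversely, take $r_0\ge0$ and a probability measure $\nu$ on $[r_0,\infty)$ with mean $1/2$. Then $d\mu=2r\,d\nu$, $j=(r^2-r_0^2)^{1/2}$ defines a probability measure with $c(\mu)=r_0^2$. Set
\begin{gather}
h(j)=2r-\int\log(r+r')\,d\mu',\qquad a(j)=\frac{h'(j)}2=\frac jr\Big(1-\frac12\int\frac{d\mu'}{r+r'}\Big)=j\int\frac{d\nu'}{r+r'},\label{ha}\\
D(\mu)=2\int r\,d\mu-\frac12-2c,\qquad K(\mu)=D(\mu)-F(\mu)=\frac14-c+\frac12\iint\log(r+r')\,d\mu\,d\mu'.\label{DK}
\end{gather}
If $\sigma\ne0$ is a signed measure of total mass zero that integrates $|\log r|$, Frullani's formula gives
\begin{equation}
-\iint\log(r+r')\,d\sigma\,d\sigma'=\int_0^\infty\Big(\int e^{-tr}d\sigma\Big)^2\frac{dt}t>0. \label{pos}
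\end{equation}

\textbf{Lemma.--} \textbf{a)} $c$, $D$ and $F$ are weakly continuous on sets where $N$ is bounded.

\textbf{b)} $D(\mu)=2\int ja(j)\,d\mu$. For $\mu\ne\delta_0$ the function $f(\theta)=F(\mu^\theta)$ satisfies
\[
f(0)=f'(0)=0,\qquad \theta f'=D(\mu^\theta),\qquad \theta^2f''=\tfrac12-2c(\mu^\theta)>0\quad(\theta>0).
\]
Moreover $K(\mu^\theta)=\theta f'-f$ increases to $+\infty$.

\textbf{c)} Let $\mu$ and $\mu+\epsilon\sigma$ be finitely supported probability measures for small $\epsilon\ge0$, where $\sigma$ charges $0$ only if $\mu$ does. Then $F((\mu+\epsilon\sigma)^\theta)$ is $C^1$ near $(\theta,\epsilon)=(1,0)$, and at that point $\partial_\epsilon F=\int h\,d\sigma$. If $\nu(\{r_0\})>0$ it is smooth, and $\partial_\epsilon^2F$ equals the expression (\ref{pos}).

{\em Proof.--} a) For $c>0$ the integral $\int(j^2+c)^{-1/2}d\mu$ is continuous in $\mu$ and strictly decreasing in $c$. Hence $c(\mu)$ is continuous. The bound on $N$ and the bound $\int d\mu/r\le2$ make $r$ and $\log(r+r')$ uniformly integrable, which gives the rest.

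b) We have $2\int ja\,d\mu=4\iint r(r^2-c)(r+r')^{-1}d\nu\,d\nu'$. Symmetrizing in $r,r'$ gives $2\iint(r^2-rr'+r'^2-c)\,d\nu\,d\nu'=D$. If $c$ is treated as a free variable in Eq.~(\ref{F}), then
\begin{equation}
\partial_cF=-\Big(1-\frac12\int\frac{d\mu}r\Big)^2. \label{dc}
\end{equation}
Let $\theta_c=\frac12\int d\mu/j\in(0,\infty]$. For $\theta\ge\theta_c$ we have $c=0$ and $f=2\theta\int j\,d\mu-\frac12\log\theta+\mathrm{const}$, so both derivative formulas hold. For $0<\theta<\theta_c$, $c$ is positive and smooth, and $\int d\mu^\theta/r=2$. Let a dot denote $\theta\partial_\theta$. By Eq.~(\ref{dc}) we may differentiate $F$ at fixed $c$, which gives $\dot f=D$. Next, $\dot r=r-(c-\dot c/2)/r$ gives $\dot D=2\int r\,d\mu^\theta-4c$. Thus $\theta^2f''=\dot D-D=\frac12-2c$. By a) the formulas extend across $\theta_c$.

One has $c<1/4$ except at $\delta_0$, where $c=1/4$ and $F=0$. Since $0\le a(j)\le\min(1,j/2r_0)$, dominated convergence gives $f'(0)=0$. Finally $\log(r+r')+1/(r+r')\ge1$ and $\iint(r+r')^{-1}d\mu\,d\mu'\le1$, so Fatou's lemma gives $K(\mu^\theta)\to\infty$.

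c) If $c>0$, then $c$ is smooth in $(\theta,\epsilon)$, and the expression (\ref{dc}) vanishes together with its first derivatives. So the first two derivatives of $F$ may be taken at fixed $c$. If $c=0$ and $\nu(\{0\})>0$, then $c=0$ in a neighborhood. In the remaining case all atoms are positive, and $c$ is the positive part of the smooth solution $\tilde c$ of $\int(j^2+\tilde c)^{-1/2}d\mu=2$. By Eq.~(\ref{dc}), the two smooth expressions for $F$ agree to first order where $\tilde c=0$. $\hfill\Box$

\section{Proof of Proposition 1}

We use Props.~2 and 3, which are proved independently below.

a) {\em Upper bound.} By Eq.~(\ref{CS}), $\tilde C_B\le1-x$ implies $S/d\ge x$. Take such a $U$ and let $\epsilon=d^{-1/4}$. Round the real and imaginary parts of its entries toward zero to multiples of $\epsilon$, and call the result $\hat U$. Put
\[
J_{ik}=|\hat U_{ik}|^2\hat U_{ik},\qquad \hat x=\frac1d\sum_{i,k}|\hat U_{ik}|^4 .
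\]
Since $|U_{ik}|^4-|\hat U_{ik}|^4\le4\sqrt2\,\epsilon|U_{ik}|^3$, we have $\hat x\ge x-6\epsilon$. Each row of $\hat U$ has at most $\epsilon^{-2}=\sqrt d$ nonzero entries. Hence only $\exp O(d^{3/2}\log d)$ matrices $J$ can arise. The absolute row and column sums of $J$ are at most $1$, so $\|J\|_\infty\le1$.

Let $\mu_J$ be the singular value distribution of $J$. The function $t^{2/3}$ is concave and subadditive, so
\[
\tr(J^\dagger J)^{2/3}\le\sum_k\big((J^\dagger J)_{kk}\big)^{2/3}\le\sum_{i,k}|J_{ik}|^{4/3}=d\hat x .
\]
Thus $N(\mu_J)\le\hat x^{3/4}$. Rounding toward zero ensures $\Re(\bar J_{ik}U_{ik})\ge|\hat U_{ik}|^4$. Therefore
\begin{equation}
\int j\,d\mu_J\ \ge\ \frac1d\Re\,\tr J^\dagger U\ \ge\ \hat x\ \ge\ u_dN(\mu_J),\qquad u_d:=(x-6\epsilon)^{1/4}. \label{cover}
\end{equation}
Our event is thus covered by $e^{o(d^2)}$ events $\{d^{-1}\Re\,\tr J^\dagger U\ge u_dN(\mu_J)\}$, each with a deterministic $J$. Let $J_d$ give the most probable one. Take a subsequence realizing the upper limit in Eq.~(\ref{LDP}), along which $\mu_{J_d}\to\mu$. By Eq.~(\ref{cover}), $\int j\,d\mu\ge x$, so $\mu\ne\delta_0$. Markov's inequality and Prop.~2 bound the upper limit by $F(\mu^\theta)-2u\theta N(\mu)$ for every $\theta\ge0$. It is therefore at most $-\Psi(\mu)$, which is at most $-I(x)$ by Prop.~3.

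{\em Lower bound.} Let $\mu=\mu_{p,q}$ be a minimizer and $f(\theta)=F(\mu^\theta)$. Then $f'(1)=2uN(\mu)$ and $K(\mu)=I(x)$. Let $J_d$ be diagonal, with $\lfloor\alpha d\rfloor$ entries equal to $j$ and the rest zero. H\"older's inequality gives
\[
T_d:=\frac2d\Re\,\tr J_dU\le2N(\mu_{J_d})\,(S/d)^{1/4}.
\]
By Prop.~2, $d^{-2}\log\langle e^{d^2\theta T_d}\rangle\to f(|\theta|)$, which is finite and differentiable on $\mathbb R$. By the G\"artner-Ellis theorem \cite{DZ}, $T_d$ then obeys a large deviation principle at speed $d^2$, whose rate is the Legendre transform of this limit. At $f'(\theta)$ the rate equals $K(\mu^\theta)$.

Fix $\theta>1$. For large $d$, the event $T_d>[f'(1)+f'(\theta)]/2$ forces $S/d\ge x+1/d$, and hence $\tilde C_B\le1-x$. Its probability is at least $\exp[-d^2K(\mu^\theta)-o(d^2)]$. Now let $\theta\downarrow1$.

b) The function $g_0$ is strictly convex, with $g_0(0^+)=1/4$, $g_0(1)=0$ and $g_0'(1)>0$. So it has a unique zero $q_*\in(0,1)$, is positive and decreasing before it, and is negative on $(q_*,1)$. Also $g_1'=q\big(\frac1{1+q}-\frac34\big)$, $g_1(0)>0$ and $g_1(1)=0$. So $g_1$ is positive on $[0,1)$ and increasing on $[0,1/3]$. By Prop.~3b), a minimizer with $q>0$ lies on the curve
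\begin{equation}
p=\frac{g_0(q)}{g_0(q)+g_1(q)},\qquad0<q<q_*. \label{curve}
\end{equation}
We claim that $Y<0.41$ on this curve. First, $Y$ decreases in $q$, because
\[
\partial_q\log Y=-\frac{1-p}s-\frac4{1-q^2}+\frac{4p}{2-p(1-q)}<0 .
\]
If $q\le0.1$, then $g_0(q)\ge g_0(0.1)>0.054$ and $g_1(q)\le g_1(0.1)<0.07$. Hence $p>0.4$ and $Y\le Y(p,0)<0.8^4<0.41$. If $q\ge0.1$, then
\[
Y\le Y(p,0.1)=\frac{81}{121}\,\frac{10p\,(1-0.45p)^4}{1+9p}\le\frac{81}{121}\,\frac{10p}{(1+9p)(1+1.8p)}\le\frac{81}{121}\cdot\frac{10}{18}<0.41 .
\]
So for $x\ge0.41$ the minimizer has $q=0$. There $Y=(1-p/2)^4$ and $K=\frac14-\frac12\log p$, which gives Eq.~(\ref{closed}).

c) On $q=0$ one has $Y>1/16$. On the curve (\ref{curve}), $Y$ is bounded away from zero except near $(p,q)=(0,q_*)$. Minimizers therefore tend to that point as $x\to0$. Put $t=(1-q)/(1+q)$ and note that $q/s=1-\alpha(1-q)$. Near $(0,q_*)$, Eqs.~(\ref{Y}) and (\ref{Kpq}) give
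\[
Y=\alpha t^2+O(\alpha^2),\qquad K=-\alpha\log(1-t)+O(\alpha^2).
\]
The equation $g_0(q)=0$ says that $t$ is a critical point of $-t^{-2}\log(1-t)$. This function diverges at $0$ and $1$, so its only critical point is its minimum, and $I(x)/x\to\gamma$. If $I$ were analytic, Eq.~(\ref{closed}) would hold on all of $(0,1)$. Its right side does not vanish as $x\to0$, so this is impossible. $\hfill\Box$

\section{Proof of Proposition 2}

We may take $J$ diagonal and nonnegative. Note that $|F_d(J)-F_d(J')|\le2\|J-J'\|_\infty$. By this bound and Lemma a), we may add a small multiple of the identity to $J$. So we assume that its entries $j_i$ lie in a fixed compact subset of $(0,\infty)$. Write $\lambda=j^2$.

{\em Reduction to a log-gas.} Theorem 1(i) of Ref.~\cite{FK} gives, for every $d\times d$ matrix $A$ and every integer $n\ge1$,
\[
\big\langle|\det(1+AU)|^{2n}\big\rangle=\mathrm{const}_{d,n}\int_{[0,\infty)^n}\prod_{k<l}(t_k-t_l)^2\prod_{k=1}^n\frac{\det(1+t_kAA^\dagger)}{(1+t_k)^{d+2n}}\,dt_k .
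\]
Fix a large integer $m$, and take $n=md$, $b=m^2$ and $A=J(b+J^2)^{-1/2}$. Expanding the logarithm gives, uniformly in $U$,
\[
2n\log|\det(1+AU)|=2d\,\Re\,\tr JU+O(d^2/m).
\]
Substitute $1+t_k=b/y_k$. Then $y_k(1+t_kA_{ii}^2)=(y_k+\lambda_i)/(1+\lambda_i/b)$, and we obtain
\begin{equation}
F_d(J)=\mathrm{const}_{d,m}+O(1/m)+\frac1{d^2}\log\int_{[0,b]^n}\prod_{k<l}(y_k-y_l)^2\prod_{k,i}(y_k+\lambda_i)\,dy . \label{gas}
\end{equation}
The constant does not depend on $J$, and the error is uniform in $d$.

This is a log-gas on a compact interval, with continuous potentials that converge uniformly. We use two standard facts \cite{loggas}. First, as $d\to\infty$ the last term of Eq.~(\ref{gas}) tends to
\[
\mathcal E_m(\mu)=\max_\rho\Big[\iint\log|y-y'|\,d\rho\,d\rho'+\iint\log(y+\lambda)\,d\rho\,d\mu\Big],
\]
where $\rho$ ranges over positive measures of mass $m$ on $[0,b]$. Second, the maximizer is unique, and a measure $\rho$ of finite energy is the maximizer if
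\[
\phi(y)=2\int\log|y-y'|\,d\rho'+\int\log(y+\lambda)\,d\mu
\]
is constant on its support and no larger elsewhere in $[0,b]$.

{\em The maximizer.} Let $c_m\in[0,b)$ be the least number with $\int[(\lambda+b)/(\lambda+c_m)]^{1/2}d\mu\le2m+1$. Put
\[
R(\lambda)=\sqrt{(\lambda+c_m)(\lambda+b)},\qquad\beta(y)=m+\frac12-\frac12\int\frac{R(\lambda)}{y+\lambda}\,d\mu,\qquad d\rho=\frac{\beta(y)\,dy}{\pi\sqrt{(y-c_m)(b-y)}}\ \text{ on }(c_m,b).
\]
The function $\beta$ is increasing, and $\beta(c_m)\ge0$ with equality if $c_m>0$. So $\rho\ge0$. The average of $1/(y+\lambda)$ under the arcsine law on $(c_m,b)$ is $1/R(\lambda)$. It follows that $\rho$ has mass $m$, and partial fractions give
\begin{equation}
\chi_m(\lambda):=\int\frac{d\rho}{y+\lambda}=\frac1{R(\lambda)}\Big[m+\frac12-\frac12\int\frac{R(\lambda')-R(\lambda)}{\lambda'-\lambda}\,d\mu'\Big]. \label{chi}
\end{equation}
Continuing this identity to $\lambda=-y$ gives $\phi'(y)=-2\,\Re[\beta(y)/R(-y)]$. This vanishes on $(c_m,b)$, where $R(-y)$ is imaginary. It is nonnegative on $[0,c_m)$, where $\beta\le0$. Hence $\rho$ is the maximizer.

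{\em The limit $m\to\infty$.} Since the maximizer is unique, the envelope theorem gives $\partial_\theta\mathcal E_m(\mu^\theta)|_{\theta=1}=2\int\lambda\chi_m(\lambda)\,d\mu$. As $m\to\infty$ we have $c_m\to c(\mu)$, and $R/m\to\sqrt{\lambda+c}$ in $C^1$ on compact subsets of $(0,\infty)$. Comparing Eqs.~(\ref{chi}) and (\ref{ha}) shows that $\chi_m(j^2)\to a(j)/j$. So the derivative tends to $D(\mu)$.

The same holds for each $\mu^\theta$, with bounds uniform in $\theta\in[\eta,1]$ for any $\eta>0$. Integrating in $\theta$ and using Lemma b),
\[
\mathcal E_m(\mu)-\mathcal E_m(\mu^\eta)\to F(\mu)-F(\mu^\eta).
\]
Subtract Eq.~(\ref{gas}) for $\eta J_d$ from the one for $J_d$. Letting $d\to\infty$ and then $m\to\infty$ gives $F_d(J_d)-F_d(\eta J_d)\to F(\mu)-F(\mu^\eta)$. Finally let $\eta\to0$, using $|F_d(\eta J_d)|\le2\eta\|J_d\|_\infty$ and $F(\mu^\eta)\to0$. $\hfill\Box$

\section{Proof of Proposition 3}

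The measure $\mu_{p,q}$ corresponds to
\begin{equation}
\nu=(1-p)\delta_{r_0}+p\,\delta_{r_1},\qquad r_1=\frac1{2s},\qquad r_0=qr_1 . \label{two}
\end{equation}
Eqs.~(\ref{ha}) and (\ref{DK}) show that $a(j)$ is the amplitude $a$ of Eq.~(\ref{Y}), and that $K(\mu_{p,q})=K(p,q)$. Also $D=2\alpha ja$ and $N=\alpha^{3/4}j$. So $Y(p,q)=x$ is equivalent to $D=2uN$. By Lemma b), this says that the supremum in Eq.~(\ref{Psi}) is attained at $\theta=1$, and then $\Psi=K$. Pairs with $Y=x$ exist, since $Y$ is continuous and comes arbitrarily close to $0$ and to $1$. To prove a), it therefore suffices to find a minimizer of $\Psi$ with $D=2uN$ whose $\nu$ has exactly two atoms, one of them at $r_0$.

{\em Step 1: existence.} By Lemma a), $\sup_\theta[2u\theta-F(\mu^\theta)]$ is lower semicontinuous on the weakly compact set $\{N\le1\}$. It is infinite at $\delta_0$, is at least $\Psi$ elsewhere, and equals $\Psi$ when $N=1$. Since $\Psi$ is invariant under dilations, a minimizer $\mu$ of this function also minimizes $\Psi$, and $\Psi(\mu)<\infty$.

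If the supremum in Eq.~(\ref{Psi}) were not attained, we would have $f'<2uN$ everywhere, and so $\Psi(\mu)\ge K(\mu^\theta)\to\infty$. Hence it is attained, at a positive $\theta$ because $f'(0)=0$. After a dilation we may assume $\theta=1$. Then $D(\mu)=2uN(\mu)$ and $\Psi(\mu)=K(\mu)$.

Any $\tilde\mu\ne\delta_0$ with $D\ge2uN$ has its optimal $\theta$ in $(0,1]$. Therefore
\begin{equation}
K(\tilde\mu)\ge K(\tilde\mu^\theta)=\Psi(\tilde\mu)\ge K(\mu). \label{Kmin}
\end{equation}

{\em Step 2: $\nu$ has at most three points in its support.} Otherwise keep $r_0$ fixed and consider $\nu_\epsilon=(1+\epsilon g)\nu$, where $g$ is a combination of the indicators of four disjoint bounded sets of positive measure. We can choose $g\ne0$ satisfying three linear conditions: the mass of $\nu_\epsilon$ is $1$, its mean is $1/2$, and $\partial_\epsilon(D-2uN)=0$ at $\epsilon=0$. The corresponding $\mu_\epsilon$ is affine and nonconstant in $\epsilon$, with constant $c$. So $D$ is affine and $N$ is concave, whence $D\ge2uN$ for small $\epsilon$ of both signs. But $K(\mu_\epsilon)$ is strictly concave by Eq.~(\ref{pos}). This contradicts Eq.~(\ref{Kmin}).

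{\em Step 3: $\nu$ has an atom at $r_0$.} For $\sigma$ as in Lemma c), put
\[
\Phi(\theta,\epsilon)=2u\theta N(\mu+\epsilon\sigma)-F((\mu+\epsilon\sigma)^\theta),\qquad\kappa=uN(\mu)^{-1/3},\qquad H(j)=h(j)-\tfrac32\kappa j^{4/3}.
\]
By strict concavity in $\theta$, the maximizer $\theta_\epsilon$ of $\Phi(\cdot,\epsilon)$ tends to $1$ as $\epsilon\downarrow0$. Minimality of $\mu$ gives
\[
0\le\Phi(\theta_\epsilon,\epsilon)-\Phi(1,0)\le\Phi(\theta_\epsilon,\epsilon)-\Phi(\theta_\epsilon,0)=-\epsilon\int H\,d\sigma+o(\epsilon).
\]
Taking $\sigma=\delta_j-\mu$ shows that every atom of $\mu$ is a global maximum of $H$. At an atom $j>0$, the conditions $H'=0$ and $H''\le0$ read
\begin{equation}
a(j)=\kappa j^{1/3},\qquad ja'(j)\le a(j)/3. \label{EL}
\end{equation}
Suppose that $\nu(\{r_0\})=0$. Then the smallest atom $j$ of $\mu$ is positive, and $r'\ge r$ on the support of $\nu$. Hence
\[
\frac{ja'(j)}{a(j)}=1-\frac{j^2}r\,\frac{\int(r+r')^{-2}d\nu'}{\int(r+r')^{-1}d\nu'}\ge1-\frac{j^2}{2r^2}\ge\frac12,
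\]
which contradicts Eq.~(\ref{EL}).

By Lemma c), $\Phi$ is now smooth near $(1,0)$. If $\sigma$ is supported on the atoms of $\mu$, both signs of $\epsilon$ are allowed. The second derivative of $\Psi(\mu+\epsilon\sigma)$ must then be nonnegative:
\begin{equation}
\Phi_{\epsilon\epsilon}+\frac{\Phi_{\theta\epsilon}^2}{\frac12-2c}\ge0\qquad\text{at }(1,0). \label{second}
\end{equation}

{\em Step 4: three atoms are impossible if $c>0$.} In this case $\mu$ would also have three atoms, so the admissible $\sigma$ would form a plane. Choose $\sigma\ne0$ with $\Phi_{\theta\epsilon}=0$. Since $N$ is concave, Lemma c) and Eq.~(\ref{pos}) give $\Phi_{\epsilon\epsilon}<0$. This contradicts Eq.~(\ref{second}).

{\em Step 5: three atoms are impossible if $c=0$.} In this case $r=j$, and the atom of $\nu$ at $0$ carries no $\mu$-mass. We would have
\[
\mu=w\,\delta_{j_-}+(1-w)\,\delta_{j_+},\qquad j_\pm=z(1\pm\tau),\qquad z>0,\quad w,\tau\in(0,1).
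\]
Introduce
\[
L_+=\frac{\log(1+\tau)}\tau,\qquad L_-=-\frac{\log(1-\tau)}\tau,\qquad\ell=-\log(1-\tau^2),\qquad L=wL_-+(1-w)L_+=L_++\frac{w\ell}\tau,
\]
as well as $M=\int j^{4/3}d\mu$ and $M_1=j_+^{4/3}-j_-^{4/3}$. With $\omega=j/(j+j')$, Eq.~(\ref{ha}) gives
\[
ja(j)=j-\tfrac12\int\omega\,d\mu',\qquad j^2a'(j)=\tfrac12\int\omega^2d\mu',\qquad h(j_+)-h(j_-)=4z\tau-\tau L .
\]
By Eq.~(\ref{EL}), $\kappa M_1=j_+a(j_+)-j_-a(j_-)=2z\tau-\tau/4$. The equality $H(j_+)=H(j_-)$ then yields
\begin{equation}
z=L-\tfrac38,\qquad\kappa M_1=\tau(2L-1). \label{zL}
\end{equation}

We first bound $\tau$ and $L$. The inequality in Eq.~(\ref{EL}) at $j_-$ reads $j_-\ge\frac58w+\frac18(1-w)(1-\tau)(5-3\tau)$. Dividing by $1-\tau$ and using Eq.~(\ref{zL}), we get
\begin{equation}
wT\le(1-w)E,\qquad T:=\sum_{n\ge1}\Big(\frac58-\frac1{n+1}\Big)\tau^n,\qquad E:=L_+-1+\frac{3\tau}8 . \label{TE}
\end{equation}
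In particular $E>0$. The function $L_+=\int_0^1(1+t\tau)^{-1}dt$ is convex, and so is $E$. Since $E(0)=0$ and $E(1/2)=2\log\frac32-\frac{13}{16}<0$, we conclude that $\tau>1/2$.

For such $\tau$ we have $4T\ge\ell/\tau=\sum_{n\ \mathrm{odd}}2\tau^n/(n+1)$. Indeed, the first two terms of $4T$ add up to at least $\tau$, and the later odd terms dominate one by one. So Eq.~(\ref{TE}) gives $L\le L_++4E$. The right side is convex in $\tau$. It is below $5/6$ at $\tau=1/2$, and equals $5\log2-\frac52<1$ at $\tau=1$. Therefore
\begin{equation}
\tau>\tfrac12,\qquad\log2\le L\le\frac{2+\tau}3 . \label{range}
\end{equation}

Now take $\sigma=\delta_{j_+}-\delta_{j_-}$. Differentiating Eq.~(\ref{F}) with $c=0$ and using Eq.~(\ref{zL}),
\[
\Phi_{\theta\epsilon}=\tfrac32\kappa M_1-4z\tau=-\tau L,\qquad\Phi_{\epsilon\epsilon}=-\ell-\frac{3\kappa M_1^2}{8M}.
\]
Moreover $M_1/M\ge1-(j_-/j_+)^{4/3}\ge2\tau/(1+\tau)$. So Eq.~(\ref{second}) implies
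\[
2L^2-\frac{3(2L-1)}{4(1+\tau)}\ \ge\ \frac\ell{\tau^2}\ \ge\ 1+\frac{\tau^2}2+\frac{\tau^4}3\ \ge\ \frac{11}{12}+\frac{5\tau^2}6,
\]
where the last step uses $\tau^4\ge\tau^2-\frac14$. The left side increases with $L$ for $L\ge3/8$. By Eq.~(\ref{range}) it is at most
\[
\frac29(2+\tau)^2-\frac{1+2\tau}{4(1+\tau)}\le\frac29(2+\tau)^2-\frac13 .
\]
Together these inequalities give $22\tau^2-32\tau+13\le0$. This is impossible, since the discriminant is negative.

Since $\mu\ne\delta_0$, $\nu$ is not concentrated at $r_0$. It therefore has exactly two atoms and is of the form (\ref{two}). This proves a).

b) If $(p,q)$ is minimizing, Step 3 applies to $\mu_{p,q}$. For $q>0$ both $0$ and $j$ are atoms, so $H(0)=H(j)$. By Eq.~(\ref{EL}) this reads
\[
2(r_1-r_0)-(1-\alpha)\log\frac{1+q}{2q}-\alpha\log\frac2{1+q}=\frac32ja(j)=\frac32r_1(1-q^2)\Big(\frac{1-p}{1+q}+\frac p2\Big).
\]
Insert $\alpha=2r_1p$ and $1-\alpha=2r_1q(1-p)$, and divide by $2r_1$. The result is $(1-p)g_0=pg_1$. $\hfill\Box$

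\section{Proof of Proposition 4}

a) Write $S=\sum_kS_k$ with $S_k=\sum_i|U_{ik}|^4$. The numbers $p_i=|U_{i1}|^2$ are uniformly distributed on the simplex. Thus $\langle p_1^2\rangle=2/[d(d+1)]$ and $\langle p_1^4\rangle=6\langle p_1^2p_2^2\rangle=24/[d(d+1)(d+2)(d+3)]$. This gives
\[
\Var\,S_1=\frac{4(d-1)}{(d+1)^2(d+2)(d+3)} .
\]
Given the first column, the second is uniform on the unit sphere of its orthogonal complement. (The same conditioning is used in Ref.~\cite{LW} for the collision probability of a fixed state.) Hence the conditional mean of $S_2$ is
\[
\frac{2\sum_i(1-p_i)^2}{d(d-1)}=\frac{2(d-2+S_1)}{d(d-1)} .
\]
So $\mathrm{Cov}(S_1,S_2)=2\,\Var\,S_1/[d(d-1)]$ and $\Var\,S=(d+2)\,\Var\,S_1$. Now use Eq.~(\ref{CS}).

For b) and c) we may work on $SU(d)$ with the Hilbert-Schmidt metric, since $S$ is invariant under a global phase. The Ricci curvature is $d/2$. The Bakry-\'Emery criterion then gives the following three facts \cite{AGZ}.
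\begin{itemize}
\item[(i)] $\Var\,g\le(2/d)\langle|\nabla g|^2\rangle$.
\item[(ii)] $\|e^{t\Delta}g\|_{L^4}\le\|g\|_{L^2}$ for $t=(\log3)/d$.
\item[(iii)] $\Prob(g\ge\langle g\rangle+t)\le e^{-dt^2/4}$ if $|\nabla g|\le1$ and $t\ge0$.
\end{itemize}
Put $V_{ik}=|U_{ik}|^2U_{ik}$. The Euclidean gradient of $S$ is $4V$. Projecting it on the tangent space gives
\begin{equation}
\Gamma:=|\nabla S|^2=8\big(\|V\|_2^2-\Re\,\tr(U^\dagger V)^2\big)\le16\|V\|_2^2\le16S. \label{Gamma}
\end{equation}

b) For $P=|U_{ik}|^2$ one has $\Delta P=2-2dP$ and $|\nabla P|^2=2P(1-P)$. Hence $\Delta S=8d-4(d+1)S$, so $S-\langle S\rangle$ is an eigenfunction of $\Delta$ with eigenvalue $-4(d+1)$. Theorem 1 of Ref.~\cite{Meckes} concerns an $L^2$-normalized eigenfunction $g$, with eigenvalue $-\Lambda<0$, on a compact manifold without boundary. It states that the law of $g$ is within $(2/\Lambda)\big\langle\big||\nabla g|^2-\langle|\nabla g|^2\rangle\big|\big\rangle$ of the standard Gaussian in total variation. The distance in b) is thus at most
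\[
\frac{\sqrt{\Var\,\Gamma}}{2(d+1)\,\Var\,S}.
\]
By a), $\Var\,S$ is of order $d^{-2}$. By (i), it suffices to show that $\langle|\nabla\Gamma|^2\rangle=O(d^{-3})$.

Let $G=UV^\dagger U$. Differentiate Eq.~(\ref{Gamma}), using $|\delta V_{ik}|\le3|U_{ik}|^2|\delta U_{ik}|$ and the Schatten-H\"older bound $\|VU^\dagger V\|_2\le\|V^\dagger V\|_2$. This gives
\[
|\nabla\Gamma|^2\le\mathrm{const}\Big(\sum_{i,k}|U_{ik}|^{10}+\|V^\dagger V\|_2^2+\sum_{i,k}|U_{ik}|^4|G_{ik}|^2\Big).
\]
By H\"older's inequality, a product of $2n$ moduli of entries of $U$ has mean $O(d^{-n})$. So the first term has mean $O(d^{-3})$.

For the second term, each diagonal entry of $V^\dagger V$ has mean square $O(d^{-4})$. An off-diagonal entry $\sum_i\bar V_{ik}V_{il}$ has mean zero, by invariance under the phase of column $k$. By (i), its mean square is at most a constant times $d^{-1}\sum_i\langle|U_{ik}|^6|U_{il}|^4\rangle=O(d^{-5})$. Summing over the entries gives $O(d^{-3})$.

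For the third term, permutation symmetry gives $\langle|G_{ik}|^2\rangle=d^{-2}\langle\|V\|_2^2\rangle=O(d^{-3})$. The entry $G_{ik}$ is a matrix coefficient of a tensor product of five copies of the defining representation or its conjugate. Such coefficients form a $\Delta$-invariant space. On it $0\le-\Delta\le25d$, by the Cauchy-Schwarz inequality, because each factor has Casimir eigenvalue at most $d$. So (ii) gives $\|G_{ik}\|_{L^4}\le3^{25}\|G_{ik}\|_{L^2}$. Hence
\[
\langle|U_{ik}|^4|G_{ik}|^2\rangle\le\langle|U_{ik}|^8\rangle^{1/2}\langle|G_{ik}|^4\rangle^{1/2}=O(d^{-5}),
\]
and the third term also has mean $O(d^{-3})$.

c) Eq.~(\ref{Gamma}) gives $|\nabla\sqrt S|\le2$, and $\langle\sqrt S\rangle\le\langle S\rangle^{1/2}\le\sqrt2$. The event $\tilde C_B\le1-x$ is the event $S\ge1+(d-1)x$. Applying (iii) to $\sqrt S/2$ proves Eq.~(\ref{tail}). $\hfill\Box$

\end{document}
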